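\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\HH{\mathbb{H}}
\def\PP{\mathcal{P}}
\def\Tr{\operatorname{Tr}}
\def\Vol{\operatorname{Vol}}

\begin{document}

\title{Compactness of Isospectral Contact Forms on Pseudo-Einstein 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} Let $M$ be a closed, embeddable, strictly pseudoconvex CR manifold of dimension three. We prove that the pseudo-Einstein contact forms whose sub-Laplacian has a prescribed spectrum form a compact set in the $C^\infty$ topology, modulo CR automorphisms when $M$ is the standard sphere. No curvature, positivity or smallness assumption is made. This is a CR counterpart of the theorems of Osgood--Phillips--Sarnak and Chang--Yang. Unlike those, the problem is critical for the $L^2$ norm of the curvature. We exclude concentration by evaluating a spectral trace just above the scale of the smallest bubble.

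\section{Introduction and statement of the results}

A main reason for computing spectral invariants under conformal change is the isospectral problem: how large is the set of geometries with a given spectrum? For closed surfaces, Osgood, Phillips and Sarnak \cite{OPS} combined the Polyakov formula with the heat invariants and proved that this set is $C^\infty$-compact. In dimension three, compactness in a conformal class is due to Brooks--Perry--Yang \cite{BPY} and Chang--Yang \cite{CY}. Without fixing the class, it was obtained conditionally in \cite{An,BPP} and recently in general by Li, Wu and Zhou \cite{LWZ}.

Dimension four is different, because the $L^2$ norm of the curvature is scale invariant and does not prevent concentration \cite{CGW}. The determinant formula of \cite{BO} leads to $W^{2,2}$ bounds on the conformal factor \cite{BCY}. The compactness results in \cite{LW,Xu} need additional hypotheses or give a weaker convergence.

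A CR 3-manifold has homogeneous dimension four, so it presents the same difficulty. Branson, Fontana and Morpurgo \cite{BFM} list the isospectral problem among the main motivations for sharp inequalities and determinants in CR geometry. Their work and that of Case and Yang \cite{CaY} single out the pseudo-Einstein contact forms, any two of which differ by a factor $e^w$ with $w$ in the space $\PP$ of CR pluriharmonic functions. Maalaoui \cite{Ma} studied the determinant of the $P'$-operator on this class, and obtained bounds on two horizontal derivatives of $w$ under conditions on the coefficients of his functional. To our knowledge, no compactness theorem for isospectral contact forms was known.

For a contact form $\theta$, let $d\nu=\theta\wedge d\theta$, let $\Delta\geq0$ be the sub-Laplacian, and let $K=(R,A)$ be the Webster curvature and torsion. We write $\nabla$ for the horizontal Tanaka--Webster derivative and $*$ for universal contractions, with conjugates allowed. Set
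\begin{equation}\label{WY}
W_1=R_1-iA_{11,\bar1},\qquad Y_{11}=\tfrac16R_{11}+\tfrac i2RA_{11}-A_{11,0}-\tfrac{2i}3A_{11,\bar11}.
\end{equation}
The form $\theta$ is pseudo-Einstein when $W=0$, and $Y$ is the Cartan tensor. By \cite{BGS,St},
$$\Tr e^{-t\Delta}\sim\sum_{j\geq0}a_j(\theta)\,t^{j-2},$$
where $a_j$ is the integral of a universal combination of terms $\nabla^{l_1}K*\cdots*\nabla^{l_p}K$ with $\sum(l_i+2)=2j$. Our first result describes these invariants.

\begin{theorem}[Heat Invariants]\label{T1}
There are a constant $c_0>0$, an infinite set $\mathcal N$ of integers $k\geq7$, and constants $\gamma_k$, such that on every closed pseudo-Hermitian 3-manifold
$$a_2=\frac{c_0}{32}\int_MR^2\,d\nu$$
and, for $k\in\mathcal N$,
\begin{equation}\label{coer}
\int_M|\nabla^kK|^2d\nu=\gamma_ka_{k+2}+\int_M\Big(\nabla^kK*\nabla^{k-1}W+\nabla^kK*\nabla^{k-2}Y+\mathcal E_k\Big)d\nu.
\end{equation}
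Here $\mathcal E_k$ is a universal combination of terms $\nabla^{l_1}K*\cdots*\nabla^{l_p}K$ with $p\geq3$ and $\sum(l_i+2)=2k+4$.
\end{theorem}

The main result is the following.

\begin{theorem}[Isospectral Compactness]\label{T2}
Let $M$ be a closed, connected, embeddable, strictly pseudoconvex CR 3-manifold with a contact form $\theta_0$. Let $\mathcal I$ be the set of all $e^w\theta_0$, $w\in\PP$, whose sub-Laplacian has a prescribed spectrum, counted with multiplicity. If $M$ is the standard sphere and $\theta_0$ is pseudo-Einstein, then $\mathcal I$ is compact in the $C^\infty$ topology modulo CR automorphisms. In all other cases $\mathcal I$ itself is compact.
\end{theorem}

Taking $\theta_0$ pseudo-Einstein gives the statement in the abstract. Scale invariant bounds cannot give this result. On $S^3$, the pluriharmonic functions
$$w_\varepsilon=\log|1+2\varepsilon-z_2|-\log|1+\varepsilon-z_2|$$
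are bounded in $L^\infty$ and in the Folland--Stein space $S^{2,2}$. So the volume, $\int R^2$ and the functionals of \cite{Ma} stay bounded as $\varepsilon\to0$, and every eigenvalue stays within a fixed factor of the standard one. Yet no subsequence converges uniformly.

The use of high heat invariants for regularity follows \cite{OPS,Gi}. We apply them at the smallest scale of a degenerating sequence, where the CR positive mass theorem \cite{CMY,Ta} shows that some of $\int R^2$ concentrates. We then prove that a spectral trace taken slightly above that scale does not see the concentrated part. Isospectrality forces it to see all of $\int R^2$, which is the contradiction. We do not treat non-pluriharmonic conformal factors, nor isospectrality for $P'$.

\section{Heat Coefficients and Conformal Change}

We use a unitary frame $Z_1$ and the Reeb field $T$, so that $\Delta f=-f_{1\bar1}-f_{\bar11}$ and $f_{1\bar1}-f_{\bar11}=if_0$. For real $f$, $|\nabla f|^2=2|f_1|^2$. Let $L=\Delta+R/4$ and $P_1w=w_{\bar111}+iA_{11}w_{\bar1}$. Then $\PP=\ker P_1$. For $\tilde\theta=e^w\theta=u^2\theta$ we have $d\tilde\nu=u^4d\nu$ and, in the frame $Z_1$ (see \cite{Lee,Hi,CL}),
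\begin{equation}\label{conf}
\begin{gathered}
\tilde Lf=u^{-3}L(uf),\qquad e^w\tilde R=R+2\Delta w-|\nabla w|^2,\\
\tilde A_{11}=A_{11}+iw_{11}-iw_1^2,\qquad \tilde W_1=e^{-w}(W_1-3P_1w),\qquad\tilde Y_{11}=e^{-w}Y_{11}.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{sch}
u\tilde\Delta u^{-1}=e^{-w}\big(\Delta-\tfrac12(\Delta w)+\tfrac14|\nabla w|^2\big).
\end{equation}

Let $\HH=\{(z,\tau)\}$ be the Heisenberg group, with $\theta_\HH=d\tau+i(z\,d\bar z-\bar z\,dz)$ and dilations $\delta_h$. Put $\zeta=\tau+i|z|^2$ and $\rho=|\zeta|^{1/2}$. The function $e^{i\zeta}$ is CR and $\Delta e^{i\zeta}=e^{i\zeta}$. Let $p_t$ be the heat kernel of $\HH$ and $c_0=p_1(0)$.

\begin{proposition}\label{P1}
For $w\in C_c^\infty(\HH)$ and $j\geq2$, the coefficient of $\varepsilon^2$ in $a_j(e^{\varepsilon w}\theta_\HH)$ is $\langle D_jw,w\rangle$, where $D_j$ is a homogeneous polynomial of degree $j$ in $\Delta$ and $T$. We have $D_2=\frac{c_0}8\Delta^2$ and $D_je^{i\zeta}=d_je^{i\zeta}$, where $d_j$ is real and is nonzero for infinitely many $j$.
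\end{proposition}

\noindent{\it Proof:} We work on a compact quotient of $\HH$ in which the support of $w$ embeds. By (\ref{sch}), the sub-Laplacian is similar to $\Delta+\varepsilon B_1+\varepsilon^2B_2+\cdots$, with $B_1=-w\Delta-v$, $v=\frac12\Delta w$, and $B_2-\frac12w^2\Delta$ a function. Take a real eigenbasis of $\Delta$ with eigenvalues $\xi_a$, and put $I_{ab}(t)=\int_0^te^{-s\xi_a-(t-s)\xi_b}ds$. By Duhamel's formula, the coefficient of $\varepsilon^2$ in the heat trace is
$$-t\Tr(B_2e^{-t\Delta})+\frac t2\sum_{a,b}(\xi_aw_{ab}+v_{ab})(\xi_bw_{ab}+v_{ab})I_{ab}.$$
We have $\xi_aI_{ab}=-I_{ab}'+e^{-t\xi_b}$. Modulo $O(t^\infty)$, the terms $t\Tr(f\Delta^le^{-t\Delta})$ with $l\leq1$ are multiples of $t^{-1}$ or $t^{-2}$. Dropping them, we are left with
\begin{equation}\label{sv}
\frac t2\sum_{a,b}\big(w_{ab}^2I''_{ab}-2w_{ab}v_{ab}I'_{ab}+v_{ab}^2I_{ab}\big).
\end{equation}
Again modulo $O(t^\infty)$, $\sum f_{ab}g_{ab}I_{ab}=c_0t^{-1}\langle N(t)f,g\rangle$, where
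$$N(t)f(x)=\int_\HH f(x\,\delta_{\sqrt t}y)\,d\varpi(y),\qquad d\varpi=c_0^{-1}\Big(\int_0^1p_sp_{1-s}\,ds\Big)dy.$$
The probability measure $\varpi$ is invariant under rotations and under $\tau\mapsto-\tau$. The Gaussian bounds give $\int e^{c|\zeta|}d\varpi<\infty$ for some $c>0$. By Taylor's formula $N(t)\sim\sum t^jN_j$, with $N_0=1$. Each $N_j$ is a left invariant and rotation invariant differential operator, hence a homogeneous polynomial of degree $j$ in $\Delta$ and $T$. Thus (\ref{sv}) gives
\begin{equation}\label{Dj}
D_j=\frac{c_0}2\Big((j-1)(j-2)N_j-(j-2)\Delta N_{j-1}+\tfrac14\Delta^2N_{j-2}\Big),
\end{equation}
and $D_2=\frac{c_0}8\Delta^2$.

The eigenvalues of the $N_j$ on $e^{i\zeta}$ are the Taylor coefficients of $m(t)=\int e^{it\zeta}d\varpi$. This function is real and analytic on $[0,\infty)$. It satisfies $m(0)=1$ and tends to $0$ at infinity. With $n(t)=(m(t)-1)/t$, formula (\ref{Dj}) reads
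$$\sum_{j\geq3}d_jt^{j-3}=\frac{c_0}2\Big(\frac d{dt}-\frac12\Big)^2n(t).$$
If the left side were a polynomial, $n$ would be a polynomial plus $(a+bt)e^{t/2}$. This is impossible, since $n(t)\sim-1/t$ at infinity. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{T1}:} For $j\geq2$, the terms of $a_j$ that are linear in $K$ are divergences. Hence $a_2=\int(\alpha R^2+\beta|A|^2)$, and by Proposition \ref{P1}
$$4\alpha\|\Delta w\|_2^2+\beta\|w_{11}\|_2^2=\frac{c_0}8\|\Delta w\|_2^2\quad\text{on }\HH.$$
Since $4\|w_{11}\|_2^2=\|\Delta w\|_2^2+3\|Tw\|_2^2$, we get $\beta=0$ and $\alpha=c_0/32$.

Next consider integrals of quadratic terms with $2k$ horizontal derivatives, modulo integrals of the type that ends (\ref{coer}). Commutators with curvature coefficients produce cubic terms. So we may commute the derivatives $Z,\bar Z,T$ as on $\HH$, where $[\bar Z,Z]=iT$, and we may integrate by parts. By (\ref{WY}) we may also substitute
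$$\bar ZA\equiv-iZR,\qquad TA\equiv-\tfrac12Z^2R.$$
Computing $T\bar ZA$ in both ways gives $Z^2\bar ZR\equiv0$, and therefore $(\Delta^2+T^2)R\equiv0$.

Up to conjugation, each quadratic integral is $\int R\,DA$, $\int A\,DA$, $\int\bar A\,DA$ or $\int R\,DR$, with $D=Z^a\bar Z^bT^c$. In the first three cases, rotation invariance forces $b\geq a$. So $b+c>0$, and a substitution replaces one torsion factor by $R$. We are thus reduced to $\int R\,DR$ with $D$ a polynomial in $\Delta$ and $T$. Odd powers of $T$ contribute zero, and $T^2$ can be replaced by $-\Delta^2$. Hence
$$a_{k+2}\equiv q_k\int R\Delta^kR,\qquad\int|\nabla^kK|^2\equiv q_k'\int R\Delta^kR,$$
with universal real constants. Thus (\ref{coer}) holds whenever $q_k\neq0$.

Apply the first relation to $e^{\varepsilon w}\theta_\HH$, for which $Y=0$. At order $\varepsilon^2$ it says
$$\langle D_{k+2}w,w\rangle=4q_k\langle\Delta^{k+2}w,w\rangle+\int\nabla^{k+2}w*\nabla^{k-1}P_1w.$$
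This identity extends to Schwartz functions. Take $w=\mathrm{Re}\int b(\xi)e^{i\xi\zeta}d\xi$ with $0\neq b\in C_c^\infty(0,\infty)$. Then $P_1w=0$ and $D_jw=d_j\Delta^jw$, so $4q_k=d_{k+2}$. Proposition \ref{P1} concludes the proof. \hfill$\Box$

\medskip
From now on $M$ is as in Theorem \ref{T2}, and $\theta=e^w\theta_0=u^2\theta_0$ with $w\in\PP$. We put $\varphi=1/u$ and define the energy measure
$$d\mu=|K|^2d\nu+d\nu_0=(|K|^2+\varphi^4)\,d\nu.$$
It is unchanged when $\theta$ is multiplied by a constant.

\begin{lemma}\label{energy}
There is $E$ such that $\mu(M)\leq E$ for all $\theta\in\mathcal I$.
\end{lemma}

\noindent{\it Proof:} By Theorem \ref{T1}, $\int R^2d\nu$ is constant on $\mathcal I$. Along $e^{sw}\theta_0$, (\ref{conf}) gives
$$\frac d{ds}\int(R^2-4|A_{11}|^2)\,d\nu=-8\int w\,\mathrm{Re}\,W_{1,\bar1}\,d\nu.$$
Now $\mathrm{Re}\,W_{1,\bar1}$ is a multiple of the CR $Q$-curvature, which is orthogonal to $\PP$ on a closed embeddable 3-manifold \cite{Ta}. So $\int|A|^2d\nu$ is constant on $\mathcal I$ too. For pseudo-Einstein forms this is the invariance of the total $Q'$-curvature \cite{CaY}. \hfill$\Box$

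\section{Contact Forms of Bounded Energy}

The balls $B(x,s)$ and the distance $d$ are the Carnot--Carath\'eodory ones of $\theta_0$. As $s\to0$, $(M,s^{-2}\theta_0,x)$ converges smoothly to $\HH$, uniformly in $x$. So the following standard tools hold on rescaled balls with uniform constants \cite{FS,Je,VSC}:
\begin{itemize}
\item the Sobolev and Poincar\'e inequalities and the Rellich theorem, in homogeneous dimension four;
\item the interior estimates for $\Delta+i\alpha T$, when $\alpha$ is not an odd integer;
\item Trudinger's inequality: if $f$ is bounded in $S^{1,4}$, then $e^{\pm f}$ is bounded in each $L^p$, $p<\infty$.
\end{itemize}

\begin{lemma}\label{eps}
For every small $\eta>0$ there is $\varepsilon\in(0,\eta)$ such that $\mu(B(x,s/\varepsilon))\leq\varepsilon$ implies
\begin{equation}\label{small}
\|\nabla w\|_{L^4(B(x,s))}+\|\nabla^2w\|_{L^2(B(x,s))}\leq\eta.
\end{equation}
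The norms and derivatives are those of $\theta_0$.
\end{lemma}

\noindent{\it Proof:} Both norms are scale invariant. We have $2\Delta_0w=|\nabla w|^2+f$ with $\|f\|^2_{L^2(B)}\leq C\mu(B)$. By the interior estimate it is enough to bound the first norm.

Suppose that this fails along a sequence with $\varepsilon_n\to0$. Let $r_n(y)$ be the radius of the ball about $y$ on which $\|\nabla w_n\|_4=\eta$. Choose $y_n$ minimizing the ratio of $r_n(y)$ to the distance from $y$ to $\partial B(x_n,s_n/\varepsilon_n)$, and rescale about $y_n$ by $r_n(y_n)$. Then $\|\nabla w_n\|_{L^4(B_1)}=\eta$, and this norm is at most $C\eta$ on all unit balls in regions exhausting $\HH$.

After subtracting constants, $w_n\rightharpoonup w$ in $S^{2,2}_{loc}$. The function $e^{w/2}$ is positive and harmonic on $\HH$, hence constant. The Rellich theorem and the interior estimate give
$$\eta\leq C\|w_n-w\|_{S^{2,2}(B_2)}\leq C\eta^2+o(1),$$
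which is false for small $\eta$. \hfill$\Box$

\medskip
Fix $\eta$ and $\varepsilon$, and assume $\mu(M)\leq E$. There is a nonempty set $\Sigma$ of at most $1+E/\varepsilon$ points such that $\mu(B(x,\frac14d(x,\Sigma)))\leq\varepsilon$ for all $x$. To see this, start from one point. At each step add the center of a smallest ball $B(x,s)$ with $\mu\geq\varepsilon$ and $4s\leq d(x,\Sigma)$. The radii do not decrease, so these balls are disjoint and the process stops. Put
$$\varrho(x)=\frac\varepsilon{16}d(x,\Sigma),\qquad\ell(x)=\nu\big(B(x,\varrho(x))\big)^{1/4}.$$
Then (\ref{small}) holds on $B(x,4\varrho(x))$. In particular $\nu$ is doubling at scales below $\varrho$, and $\ell$ is comparable to $\ell(x)$ on $B(x,\varrho(x))$.

Consider a sequence $\theta_i$ of such forms, points $x_i$, and scales $s_i$ with $s_i\to0$ or $s_i=1$. Along a subsequence, $(M,s_i^{-2}\theta_0,x_i)$ converges to $N=\HH$ or $N=M$, and $\Sigma_i$ converges to a finite set $\Sigma_\infty\subset N$. Write $\theta_i=\tilde u_i^2s_i^{-2}\theta_0$. Suppose that the $\theta_i$-volume of one ball compactly contained in $N\setminus\Sigma_\infty$ stays away from $0$ and $\infty$. Since $N\setminus\Sigma_\infty$ is connected, $\log\tilde u_i$ subconverges there weakly in $S^{2,2}_{loc}$, and $\tilde u_i^{\pm1}$ subconverge in each $L^p_{loc}$. We call the limit $u$ a {\it blow-up limit}. It satisfies $P_1\log u=0$.

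We will need the following form of the positive mass theorem. Suppose that $L>0$ on $M$, and let $p\in M$. There are a contact form $\hat\theta$ and CR normal coordinates at $p$ in which the structure is that of $\HH$ up to a relative error $O(\rho^4)$, and in which the Green function of $L_{\hat\theta}$ is
$$G_p=c\big(\rho^{-2}+b_M(p)+o(1)\big).$$
If the CR Paneitz operator is nonnegative, then $b_M(p)\geq0$, with equality only on the standard sphere \cite{CMY}. This nonnegativity holds because $M$ is embeddable \cite{Ta}.

\begin{lemma}\label{rigid}
Let $N=\HH$ or $N=M$. Let $u>0$ satisfy $Lu=0$ and $P_1\log u=0$ outside a finite subset of $N$. Then one of the following holds.
\begin{enumerate}
\item $u$ extends to a smooth positive function, which is constant if $N=\HH$.
\item $N$ is $\HH$ or the standard sphere, and $u=cG_p$ for some $p$.
\end{enumerate}
In the second case $(N\setminus\{p\},u^2\theta)$ is the flat $\HH$ with at most one point removed.
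\end{lemma}

\noindent{\it Proof:} By B\^ocher's theorem, $Lu=\sum m_j\delta_{p_j}$ with $m_j\geq0$. If all $m_j$ vanish, we are in the first case by the Harnack and Liouville theorems. Suppose that $m_1>0$. On $\HH$ we have $u=a+\sum m_jG_{p_j}$ with $a\geq0$. On $M$, pairing with the first eigenfunction shows that $L>0$, and so $u=\sum m_jG_{p_j}$.

Write $u^2\theta=\hat u^2\hat\theta$ near $p_1$. Then $\hat u=c(\rho^{-2}+b+o(1))$, where $b$ is a sum of nonnegative terms coming from the mass, the other poles and the constant $a$. The function $\hat P_1\log\hat u$ is bounded, since $\log\hat u-\log u$ is smooth. So is $\hat P_1\log\rho$, since $\log\rho$ is pluriharmonic on $\HH$ and the coordinates are normal. Hence $g=\log(\rho^2\hat u/c)=b\rho^2+o(\rho^2)$ has $\hat P_1g$ bounded.

Letting $h\to0$ in $h^{-2}g\circ\delta_h$ gives $bP_1|\zeta|=0$ on $\HH\setminus\{0\}$. But $P_1|\zeta|$ is a nonzero multiple of $\bar\zeta^{-1/2}Z_1^2(z\zeta^{1/2})\not\equiv0$. So $b=0$, which is the second case. The last statement follows from the CR inversion and the Cayley transform. \hfill$\Box$

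\begin{lemma}\label{vol}
There is $C=C(E,\eta)$ such that $\nu(\{\ell\leq\lambda\})\leq C\lambda^4$ for all $\lambda>0$.
\end{lemma}

\noindent{\it Proof:} For $p\in\Sigma$ and dyadic $s\leq\mathrm{diam}\,M$, let $\mathcal A(p,s)=B(p,2s)\setminus B(p,s)$ and $V(s)=\nu(\mathcal A(p,s))$. Call $(p,s)$ regular if $s\leq\delta^2$ and $\mu(B(p,s/\delta)\setminus B(p,\delta s))\leq\delta$. We claim that for $\delta$ small and $(p,s)$ regular,
$$V(2s)\geq2V(s)\geq4V(s/2)\quad\text{or}\quad V(s/2)\geq2V(s)\geq4V(2s),$$
and $V(s)\leq C\nu(B(x,\varepsilon s/16))$ for all $x\in\mathcal A(p,s)$. Indeed, let $\delta\to0$, rescale by $s$ and normalize $V(s)=1$. By Lemmas \ref{eps} and \ref{rigid}, the conformal factors subconverge on $\HH\setminus\{0\}$ to a constant or to $c\rho^{-2}$. For these the volume ratios are $16^{\pm1}$, and the claim follows.

Fix such a $\delta$. The number of irregular pairs is bounded. So the regular pairs form boundedly many runs of consecutive scales, and along each run $V$ increases or decreases geometrically. Assign to $x\notin\Sigma$ a pair $(p,s)$ with $p$ nearest to $x$ and $x\in\mathcal A(p,s)$. A regular pair assigned to a point of $\{\ell\leq\lambda\}$ has $V(s)\leq C\lambda^4$, so each run contributes at most $C\lambda^4$. The points of $\{\ell\leq\lambda\}$ assigned to an irregular pair are covered by boundedly many balls $B(x,\varrho(x))$ of volume at most $\lambda^4$. \hfill$\Box$

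\section{The expression for the Localized Trace}

Fix a real even Schwartz function $\phi$ with $\phi(0)=1$ whose Fourier transform is supported in $[-1,1]$. Let $F_h(\xi)=\phi(h\sqrt\xi)$, and let $H_h(x)$ be the kernel of $F_h(\Delta)$ on the diagonal. By finite propagation speed \cite{Me}, $H_h(x)$ depends only on the structure within $\theta$-distance $h$ of $x$.

Below, $m$ stands for fixed, sufficiently large integers. A structure on a Heisenberg ball of radius comparable to $1$ is {\it almost flat} if it is close enough to the flat one in $C^m$. In dimension three, a pseudo-Hermitian structure is the same as an oriented contact plane field with a metric. So an almost flat structure can be cut off and implanted in a fixed compact quotient of $\HH$.

The bundle of unit frames has the coframe $(\theta^1,\theta,\omega_1{}^1)$. For $y=(z,\tau)$, let $p\mapsto p\cdot y$ be the time-one flow of the vector field with constant components $(\sqrt2z,\tau,0)$. By the structure equations this flow preserves volume. Put
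$$\kappa_{p,h}(y)=(R,\,A_{11},\,hA_{11,\bar1})(p\cdot\delta_hy),\qquad y\in B_\HH(0,3).$$

\begin{lemma}\label{smooth}
There are a constant $b_0$ and a continuous linear functional $\mathcal L$ on $C^m(B_\HH(0,3))$ with the following property. Suppose that the structure is almost flat about $x$, with $\|K\|_{C^{m+3}}\leq e\leq1$. Then for small $h$,
\begin{equation}\label{H}
H_h(x)=b_0h^{-4}+h^{-2}\mathcal L_h(x)+\frac{c_0}{32}R(x)^2+O(he^2),
\end{equation}
where $\mathcal L_h(x)$ is the average of $\mathcal L(\kappa_{p,h})$ over the frames $p$ at $x$. Moreover, the diagonals of $F_h'(\Delta)$ and $\Delta F_h'(\Delta)$ differ from their flat values by $O_h(e)$ in $C^2$.
\end{lemma}

Before the proof we note how the linear term integrates. Since the flows preserve volume, for a cutoff $\chi$ we have
$$\int\chi(p)\,\kappa_{p,h}(y)\,dp=\int\chi\big(p\cdot(-\delta_hy)\big)\,(R,A_{11},hA_{11,\bar1})(p)\,dp.$$
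The last two components have average zero on each fiber. So with $b_1=\mathcal L(1,0,0)$,
\begin{equation}\label{lin}
\int\chi\mathcal L_h\,d\nu=b_1\int\chi R\,d\nu+O\Big(\|\chi\|_{C^m}\int_{\mathcal U}(|K|+|\nabla K|)\,d\nu\Big),
\end{equation}
where $\mathcal U$ is a $Ch$-neighborhood of the support of $d\chi$.

\medskip
\noindent{\it Proof:} Use the normal coordinates $y\mapsto p\cdot\delta_hy$ of $h^{-2}\theta$. Along each ray, the structure equations become a linear system of ordinary differential equations for the coframe, with coefficients affine in $h^2\kappa_{p,h}$. This system can be solved with any small function $\kappa$ in place of $h^2\kappa_{p,h}$. It produces an almost flat structure depending smoothly on $\kappa$, which we implant in a compact quotient. Let $\mathcal F(\kappa)$ be the diagonal value at the origin of the kernel of $F_1(\Delta_\kappa)$. Then
$$h^4H_h(x)=\mathcal F(h^2\kappa_{p,h}).$$

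The functional $\mathcal F$ is of class $C^3$ near $0$ for the $C^m$ norm. Indeed, by the subelliptic estimate, $(\Delta_\kappa-z)^{-1}$ gains one ordinary Sobolev derivative, with norm polynomially bounded in $|z|$ and $|\mathrm{Im}\,z|^{-1}$. Each differentiation in $\kappa$ inserts a second order operator and one more resolvent. Write $F_1(\Delta)=(1+\Delta)^{-n}\tilde F(\Delta)$ and apply the Helffer--Sj\"ostrand formula to $\tilde F$. For $n$ and $m$ large, the first four derivatives have bounded continuous kernels. The same argument applies to $F_1'$ and $\xi F_1'$, which also have finite propagation. This proves the last assertion.

Now $\kappa_{p,h}$ is the constant $(R,A_{11},0)(p)$ up to $O(he)$ in $C^m$. Apply Taylor's formula to $\mathcal F$ and average over the frames. This gives (\ref{H}), with a universal form $q=\alpha R^2+\beta|A|^2$ as third term. On a closed manifold, (\ref{lin}) then yields
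$$\Tr F_h(\Delta)=b_0h^{-4}\Vol+b_1h^{-2}\int R+\int q+O(h).$$
Compare the residues at $s=0$ in
$$\int_0^\infty(\Tr F_h(\Delta)-1)h^{2s-1}dh=\zeta_\Delta(s)\int_0^\infty\phi(h)h^{2s-1}dh.$$
We find $\int q=\zeta_\Delta(0)+1=a_2$. By Theorem \ref{T1} and its proof, $q=c_0R^2/32$. \hfill$\Box$

\medskip
In particular, the quantity
$$\mathcal Z_h(\theta)=\Tr F_h(\Delta)-b_0h^{-4}\Vol(\theta)-b_1h^{-2}\int_MR\,d\nu$$
depends only on the spectrum, and
\begin{equation}\label{Z}
\mathcal Z_h(c^{-2}\theta)=\mathcal Z_{ch}(\theta),\qquad\lim_{h\to0}\mathcal Z_h(\theta)=\frac{c_0}{32}\int_MR^2d\nu.
\end{equation}

The next lemma treats conformal factors that are small only in the critical norm $\|\psi\|=\|\psi\|_{S^{2,2}}$, which does not control $\sup|\psi|$.

\begin{lemma}\label{rough}
Let $\theta'$ be an almost flat structure on a fixed compact quotient of $\HH$, and let $0\leq\chi\leq1$. Put $\mathcal T(\psi)=\Tr(\chi F_h(\Delta_{e^\psi\theta'}))$. If $\psi$ is smooth and $\|\psi\|$ is small, then for every $\gamma>0$
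\begin{align*}
|\mathcal T'(0)\psi|&\leq\gamma\|\psi\|+C_{h,\gamma}\|\psi\|_2,\\
|\mathcal T(\psi)-\mathcal T(0)-\mathcal T'(0)\psi|&\leq C_h\|\psi\|^3+\gamma\|\psi\|^2+C_{h,\gamma}\|\psi\|_2^2.
\end{align*}
\end{lemma}

\noindent{\it Proof:} Let $J=(1+\Delta)^{-1/2}$, computed for $\theta'$. By (\ref{sch}), multiplication by $e^{s\psi}$ is a unitary map that carries $(1+\Delta_{e^{s\psi}\theta'})^{-1}$ to $\mathcal G_s=X_s(1+V_s)^{-1}X_s^*$, where
$$X_s=e^{s\psi/2}J,\qquad V_s=J\Big(e^{s\psi}-1-\tfrac s2\Delta\psi+\tfrac{s^2}4|\nabla\psi|^2\Big)J.$$
The Sobolev inequality gives $\|JfJ\|\leq C\|f\|_2$. For the Schatten norms, the Lieb--Thirring trace inequality gives $\|fJ\|^6_{\mathfrak S_6}\leq\Tr(|f|^6J^6)\leq C\|f\|_6^6$. With Trudinger's inequality we get
$$\|\partial_s^j\mathcal G_s\|_{\mathfrak S_3}\leq C\|\psi\|^j,\qquad 0\leq j\leq3,\quad0\leq s\leq1.$$
Also $\mathcal T(s\psi)=\Tr(\chi\mathcal G_s^3g(\mathcal G_s))$ for some $g\in C_c^\infty(\mathbb R)$. The Fourier representation of $g$ shows that the third derivative in $s$ is at most $C_h\|\psi\|^3$.

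At $s=0$ we have $\|\dot X\|_{\mathfrak S_6}^2+\|\ddot X\|_{\mathfrak S_6}\leq C\|\psi\|_{12}^2$. Let $\Pi$ be the spectral projection of $\Delta$ on $[0,n]$. Then $\|J(1-\Pi)\|_{\mathfrak S_6}\to0$ as $n\to\infty$, and integration by parts gives
$$\|\dot V\Pi\|^2+\|\Pi\ddot V\Pi\|\leq C_n\|\psi\|^2_{S^{1,2}}.$$
Finally, $\|\psi\|_{12}+\|\psi\|_{S^{1,2}}\leq\gamma\|\psi\|+C_\gamma\|\psi\|_2$ for every $\gamma$. Together these give
$$\|\dot{\mathcal G}_0\|_{\mathfrak S_3}^2+\|\ddot{\mathcal G}_0\|_{\mathfrak S_3}\leq\gamma\|\psi\|^2+C_\gamma\|\psi\|_2^2$$
for every $\gamma$, and Taylor's formula finishes the proof. \hfill$\Box$

\medskip
When $\chi=1$, (\ref{sch}) shows that $\mathcal T'(0)\psi=-\Tr\big((\psi\Delta+\frac12(\Delta\psi))F_h'(\Delta)\big)$. By scaling, the flat diagonal of $\Delta F_h'(\Delta)$ is $-2b_0h^{-4}$. So where Lemma \ref{smooth} applies,
\begin{equation}\label{first}
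\mathcal T'(0)\psi=\int\psi\,\big(2b_0h^{-4}+O_h(e)\big)\,d\nu'.
\end{equation}

\section{Compactness of Isospectral Sets}

We now prove Theorem \ref{T2}. Let $\theta_i\in\mathcal I$. In the pseudo-Einstein class of the sphere, we first pull back each $\theta_i$ by an automorphism so that
\begin{equation}\label{gauge}
\min u_i\ \text{ is at least half of its supremum over all automorphisms.}
\end{equation}
This supremum is finite because the volume is fixed. For $k\in\mathcal N$, define the smallest scale $r_i$ by
$$r_i^{-1}=\max_M\max\Big\{\varphi_i,\ \varphi_i|\nabla^lw_i|_{\theta_0}^{1/l}\ \ (1\leq l\leq k-1)\Big\},$$
where the derivatives are those of $\theta_0$.

It suffices to show that $\inf r_i>0$ for each $k\in\mathcal N$. Indeed, $\varphi_i$ is then bounded and uniformly Lipschitz. Since $d(x,\cdot)^{-4}$ is not integrable, the volume bound $\int\varphi_i^{-4}d\nu_0\leq C$ forces $\varphi_i\geq c$. So $w_i$ is bounded together with $k-1$ horizontal derivatives. As $\mathcal N$ is infinite, $w_i$ subconverges in $C^\infty$, and the limit lies in $\mathcal I$.

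So we fix $k\in\mathcal N$ and assume that $r_i\to0$. We pass to subsequences freely and often omit the index $i$.

\subsection*{Step 1. The smallest scale carries scalar curvature}

Replace $\theta_i$ by $r_i^{-2}\theta_i$. The maximum above is now $1$, attained at a point $x_i$, and $\Vol(\theta_i)\to\infty$. The function $\varphi$ is $\frac12$-Lipschitz for $\theta_0$. On each {\it unit ball} $B(x,\varphi(x))$, the logarithm of the conformal factor relative to $\varphi(x)^{-2}\theta_0$ is bounded with $k-1$ horizontal derivatives. By (\ref{conf}), and since $P_1w=0$, we have with respect to $\theta$
$$|\nabla^lK|\leq C\quad(l\leq k-3),\qquad|\nabla^{k-1}W|+|\nabla^{k-2}Y|\leq C\varphi^3.$$
The last quantity is bounded in $L^2$, because $\varphi\leq1$ and $\varphi^4d\nu=d\nu_0$.

In each term of $\mathcal E_k$, integrate by parts until no factor has more than $k-1$ derivatives. All factors but two then have at most $(2k-2)/3\leq k-3$ derivatives. Hence, by interpolation and Lemma \ref{energy},
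$$\Big|\int\mathcal E_k\Big|\leq C\|K\|^2_{S^{k-1,2}}\leq\tfrac14\|\nabla^kK\|_2^2+CE.$$
Since $a_{k+2}(\theta_i)\to0$, (\ref{coer}) bounds $K$ in $S^{k,2}$. By the equation for $R$ in (\ref{conf}), the logarithmic conformal factors are bounded in $S^{k,p}$ on half unit balls for every $p<\infty$. So their first $k-1$ horizontal derivatives are equicontinuous.

We claim that $\liminf\max|R_i|>0$. Suppose not. Put $s_i=\varphi_i(x_i)$ if this tends to $0$, and $s_i=1$ otherwise. The functions $\varphi_i/s_i$ converge locally uniformly on $N$ to a Lipschitz function $\varphi_\infty\not\equiv0$, and $u=1/\varphi_\infty$ is a blow-up limit. It lies in $L^4_{loc}(N\setminus\Sigma_\infty)$, so $\varphi_\infty$ has no zero outside $\Sigma_\infty$. Also $Lu=0$, so Lemma \ref{rigid} applies.

Suppose that $N=\HH$. Then $u\neq cG_p$, because $\rho^2$ is not Lipschitz. And $u$ is not constant, because one of the derivatives of $2\log u$ has norm $1$ at the origin.

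Suppose that $N=M$. Then $u$ does not extend smoothly, because the volume tends to infinity. So $M$ is the sphere and $u=cG_p$. The form $u^2\theta_0$ is flat, so $\theta_0$ is pseudo-Einstein by (\ref{conf}), and (\ref{gauge}) is in force. A dilation of the flat model is an automorphism $\Phi$ with $\Phi^*(u^2\theta_0)=9u^2\theta_0$. Pulling back by $\Phi$ multiplies $\min u_i$ by $3+o(1)$, which contradicts (\ref{gauge}).

The claim is proved. Since $|\nabla R|\leq C$, it follows that
\begin{equation}\label{bump}
|R_i|\geq c\ \text{ on a set of $\nu_i$-volume at least }c.
\end{equation}

\subsection*{Step 2. A Sobolev inequality}

We show that there are $\alpha_i\to0$ such that, for the norms of $\theta_i$,
\begin{equation}\label{sob}
\|f\|_4^2\leq C\big(\|\nabla f\|_2^2+\alpha_i\|f\|_2^2\big).
\end{equation}
Let $U=|R|+\varphi^2$. It is bounded, uniformly Lipschitz, and bounded in $L^2$. The Sobolev inequality of $\theta_0$ applied to $uf$ gives
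\begin{equation}\label{sob0}
\|f\|_4^2\leq C_1\Big(\|\nabla f\|_2^2+\int Uf^2d\nu\Big).
\end{equation}
We may assume that $\int_{\{U>\alpha\}}U^2d\nu$ converges for each rational $\alpha>0$. The limit is bounded and monotone in $\alpha$. So we can fix $\alpha>0$, and let $\alpha_i\to0$ slowly, in such a way that $U$ has $L^2$ norm at most $1/(2C_1)$ on $\{\alpha_i<U\leq\alpha\}$. The contribution of this set to (\ref{sob0}) is absorbed by the left side.

The set $\{U>\alpha\}$ is covered by boundedly many unit balls $B$. Fix $n$. Since $M$ is connected and its volume tends to infinity, each $B$ lies in a chain-connected union of at most $Cn$ unit balls with total volume at least $n$. The Poincar\'e inequality on this union gives
$$\int_Bf^2d\nu\leq Cn^{-1/2}\|f\|_4^2+C_n\|\nabla f\|_2^2.$$
Taking $n$ large proves (\ref{sob}).

\subsection*{Step 3. An intermediate scale}

Let $\sigma_i$ be the spectral measure of the function $R_i$ with respect to $\Delta_{\theta_i}$. Its mass $\int R^2d\nu$ does not depend on $i$. Let $\sigma$ be a weak limit on $[0,\infty]$. Then
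$$\beta:=\sigma((0,\infty])>0.$$
Otherwise $R_i$ would be the sum of a function tending to $0$ in $L^2$ and a function with spectrum in $[0,o(1)]$. The latter tends to $0$ in $L^4$ by (\ref{sob}), and this contradicts (\ref{bump}).

Let $\lambda_i\to\infty$ so slowly that
$$r_i\lambda_i\to0,\qquad\alpha_i\lambda_i^2\to0,\qquad\sigma_i([\lambda_i^{-4},\lambda_i^{-1}])\to0,$$
and replace $\theta_i$ by $\lambda_i^{-2}\theta_i$. Inequality (\ref{sob}) still holds, with new $\alpha_i\to0$. Let $R^\flat$ be the part of $R$ with spectrum in $[0,\lambda_i^{-2}]$ for the new sub-Laplacian, and write $R=R^\flat+(1+\Delta)y$. Then
\begin{equation}\label{split}
\begin{gathered}
\|y\|_{S^{1,2}}+\|\nabla R^\flat\|_2+\|R^\flat\|_4\to0,\\
\limsup\int|R^\flat|^2d\nu\leq\int R^2d\nu-\beta.
\end{gathered}
\end{equation}
By isospectrality and (\ref{Z}), for each fixed $h>0$,
\begin{equation}\label{iso}
\mathcal Z_h(\theta_i)\to\frac{c_0}{32}\int R^2d\nu.
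\end{equation}
We will contradict this by showing that $\mathcal Z_h(\theta_i)$ only sees $R^\flat$. Let $h,\gamma,\eta$ be small constants, to be chosen at the end. Let $\Sigma,\varrho,\ell$ be associated with $\eta$ and the new $\theta_i$ as in Section 3.

\subsection*{Step 4. The region $\{\ell\leq1\}$}

Take points $x_i$ with $\ell(x_i)$ bounded away from $0$ and $\infty$. Blow up at the scale $d(x_i,\Sigma_i)$, or at scale $1$ if that does not tend to $0$. For a test function $g$, the functions $g/\tilde u_i$ are bounded in $S^{1,2}\cap L^{4/3}$ for $\theta_i$. So (\ref{split}) gives $\int Rg\tilde u_i^{-1}d\nu\to0$, that is, the blow-up limit satisfies $Lu=0$.

It is impossible that $N=M$ and $u$ is smooth, since cutoffs approximating $1$ in $S^{1,2}$ would violate (\ref{sob}). By Lemma \ref{rigid}, the limit $\Omega=(N\setminus\Sigma_\infty,u^2\theta)$ is the flat $\HH$ minus a finite set.

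By (\ref{sob}) and Nash's argument, the heat kernels satisfy $p^i_t\leq C(1+t^{-2})$. Hence $\nabla p_t^i(x,\cdot)$ is bounded in $L^2$, and the $p_t^i$ are precompact in $L^1_{loc}(\Omega\times\Omega)$. For $g\in C_c^\infty(\Omega)$, the functions $e^{-t\Delta_i}g$ subconverge to a finite energy solution of the heat equation on $\Omega$ with initial value $g$. Points have zero capacity, so this is the solution on $\HH$. Thus $p_t^i$ converges to the flat heat kernel.

The kernels $p_t^i(x,\cdot)$ and their limit all have mass one, so no mass is lost. From $p^i_{2t}(x,x)=\int p_t^i(x,\cdot)^2$ we obtain
$$\int_{B(x_i,\varrho(x_i))}|p_t^i(x,x)-c_0t^{-2}|\,d\nu\to0.$$
By Lemma \ref{vol} and doubling, $\{\delta\leq\ell\leq1\}$ is covered by boundedly many such balls, and $\nu(\{\ell<\delta\})\leq C\delta^4$. Therefore
\begin{equation}\label{thin}
\int_{\{\ell\leq1\}}|p_t^i(x,x)-c_0t^{-2}|\,d\nu\to0\qquad\text{for every }t>0.
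\end{equation}

\subsection*{Step 5. Smoothing on the region $\{\ell\geq1\}$}

Define $s(x)$ by $\nu(B(x,100s(x)))=1$. This function is $\frac1{100}$-Lipschitz, and $\{\ell\geq1\}=\{100s\leq\varrho\}$. Choose a maximal family of points $x_a\in\{\ell\geq1\}$ such that the balls $B(x_a,s_a/3)$ are disjoint, where $s_a=s(x_a)$. The balls $B_a=B(x_a,s_a)$ cover $\{\ell\geq1\}$, and the $10B_a$ have bounded overlap. Choose $\chi_a\geq0$, supported in $2B_a$ and with bounded rescaled derivatives, such that $\chi=\sum\chi_a\leq1$ equals $1$ on $\{\ell\geq1\}$.

Call $a$ a {\it boundary index} if $4B_a\not\subset\{\ell\geq1\}$. For such $a$, $\varrho\leq Cs_a$ on $B_a$, and so $\ell\leq C$ there. By Lemma \ref{vol}, the number of boundary indices is bounded independently of $i$.

By (\ref{small}), we can write $\theta=e^{w_a}\theta_a$ on $10B_a$, where $\theta_a$ is an almost flat constant multiple of $\theta_0$ and $\|w_a\|_{S^{2,2}}\leq C\eta$. Norms on these balls refer to $\theta_a$ unless $\nu$ is indicated. Put
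$$\omega_a^2=\int_{10B_a}\big(y^2+|\nabla y|_\theta^2+|\nabla R^\flat|_\theta^2\big)d\nu,\qquad e_a^2=\mu(10B_a)+\int_{10B_a}|R^\flat|^2d\nu+\omega_a^2.$$
Then $\sum\omega_a^2\to0$ and $\sum e_a^2\leq CE$. In the estimates of this step, $C$ is independent of $h$ and $\eta$.

Let $R_a$ be the mean of $R^\flat$ on $10B_a$. The Sobolev--Poincar\'e and H\"older inequalities give
$$\|R^\flat-R_a\|_{L^2(10B_a,\nu)}\leq C\omega_a,\qquad|R_a|\leq Ce_a,\qquad\max_a|R_a|\to0.$$
We first replace $\theta$ on $10B_a$ by a form $\theta'_a=(1+g)^2\theta$ of constant curvature $R_a$. The equation is
$$4\Delta_\theta g=(R_a-R)+R_a(3g+3g^2+g^3)-Rg,\qquad g\in S_0^{1,2}(10B_a).$$
Since $\mu(10B_a)\leq\varepsilon$, (\ref{sob0}) gives $\|g\|_{L^4(\nu)}\leq C\|\nabla g\|_{L^2(\nu)}$ on this space. The term $R_a-R$ has dual norm at most $C\omega_a$. The contraction principle provides a solution with $\|g\|_{L^4(\nu)}\leq C\omega_a$.

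The function $v=(1+g)e^{w_a/2}$ solves $4L_{\theta_a}v=R_av^3$, with $\|v-1\|_4\leq C\eta$ and $R_av^2$ small in $L^2$. By Moser iteration and the interior estimates, $\|v-1\|_{C^m(8B_a)}\leq C_m\eta$ for each $m$. In particular $v>0$ there, and we can write $\theta=e^{\psi_a}\theta_a'$ with $\psi_a=w_a-2\log v$. This function is $O(\eta)$ in $S^{2,2}$. Since $|\psi_a|\leq C|g|(1+e^{w_a/2})$, it is $O(\omega_a)$ in $L^2$. It solves
$$2\Delta_{\theta_a'}\psi_a-|\nabla\psi_a|^2=e^{\psi_a}R-R_a.$$
Regard this as a linear equation whose drift is small in $L^4$. The interior estimate gives $\|\psi_a\|_{S^{2,2}(7B_a)}\leq Ce_a$.

On overlaps, $f=\psi_a-\psi_b$ is bounded in each $C^m$ and solves $2\Delta_{\theta_a'}f-|\nabla f|^2=e^fR_b-R_a$. Since $|R_a-R_b|\leq C(\omega_a+\omega_b)$, we get
$$\|\psi_a-\psi_b\|_{C^m(6B_a\cap6B_b)}\leq C(\omega_a+\omega_b).$$
Glue the $\psi_a$ into a function $\psi$ on $\bigcup4B_a$, using a partition of unity subordinate to the $5B_a$. Set $\theta'=e^{-\psi}\theta$, and replace $e_a$ and $\omega_a$ by their sums over neighboring indices. Then $\theta'$ is almost flat on $4B_a$, and there
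\begin{equation}\label{psi}
\|\psi\|_2+\|R'-R_a\|_{C^m}\leq C\omega_a,\qquad\|\psi\|_{S^{2,2}}\leq C\min(\eta,e_a).
\end{equation}

It remains to bound the torsion. By (\ref{conf}), $\|A'\|_2\leq Ce_a$ and $\|Y'\|_{C^m}\leq Cs_a^4\leq Ce_a$. The formula for $Y'$ in (\ref{WY}) is an equation for $A'$ with principal part $\frac i3(\Delta+4iT)$. Since $4$ is not an odd integer, the interior estimates give
\begin{equation}\label{Kp}
\|K'\|_{C^m(3B_a)}\leq Ce_a.
\end{equation}
For a boundary index, $\theta$ subconverges on $4B_a$ to a flat structure by Step 4, and $\psi\to0$. Hence
\begin{equation}\label{bd}
\|K'\|_{C^m(3B_a)}\to0\quad\text{for the boundary indices.}
\end{equation}

\subsection*{Step 6. Evaluation of the trace}

We split $\mathcal Z_h(\theta_i)=\int(H_h-b_0h^{-4}-b_1h^{-2}R)\,d\nu$ by means of $\chi$.

The function $1-\chi$ is supported in $\{\ell\leq1\}$ and is bounded in $S^{1,2}\cap L^1$. So $\int(1-\chi)R\,d\nu\to0$ by (\ref{split}). Consider the positive measures $f\mapsto\Tr((1-\chi)f(\Delta))$. Their Laplace transforms are bounded by $C(1+t^{-2})$, and by (\ref{thin}) they differ from the flat ones by $o(1)$. The continuity theorem for Laplace transforms gives
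\begin{equation}\label{E1}
\int(1-\chi)\big(H_h-b_0h^{-4}-b_1h^{-2}R\big)\,d\nu\to0.
\end{equation}

To localize the other part, we check that the $\theta$-distance from $2B_a$ to $M\setminus3B_a$ is at least a constant $c>0$. Parametrize a curve joining these sets by its first hitting points of the spheres about $x_a$. This gives a measure $\mathfrak m$ of mass comparable to $1$, dominated by $\theta_a$-arclength, and giving mass at most $2r$ to balls of radius $r$. A dyadic decomposition shows that $\int d(\cdot,x)^{-3}d\mathfrak m(x)$ is bounded in $L^{4/3}$. Hence $\int|w_a|\,d\mathfrak m\leq C\|w_a\|_{S^{1,4}}$, and Jensen's inequality bounds the $\theta$-length from below.

So for $h<c$, finite propagation allows us to compute $\mathcal T_a(\psi)=\int\chi_aH_h\,d\nu$ after cutting off outside $3B_a$. Lemma \ref{rough} and (\ref{psi}) give
$$\int\chi H_h\,d\nu=\int\chi H_h'\,d\nu'+\sum_a\mathcal T_a'(0)\psi+O\big((\gamma+C_h\eta)E\big)+o(1).$$
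Split $\psi$ into a part supported near the balls with boundary index and a remainder. The first part meets boundedly many balls, so it contributes $o(1)$ by the first inequality of Lemma \ref{rough}. The remainder matters only at points near which $\chi=1$. There (\ref{first}) applies, with total error $C_h\sum e_a\omega_a\to0$. Thus
$$\sum_a\mathcal T_a'(0)\psi=2b_0h^{-4}\int\chi\psi\,d\nu'+o(1).$$
Interpolation in (\ref{psi}) shows that $\sum_a\|\psi\|^2_{S^{1,3}(2B_a)}\to0$. By (\ref{conf}) and an integration by parts,
\begin{align*}
\int\chi\,d\nu&=\int\chi(1+2\psi)\,d\nu'+o(1),\\
\int\chi R\,d\nu&=\int e^\psi\big(\chi R'+\chi|\nabla\psi|^2+2\nabla\chi\cdot\nabla\psi\big)d\nu'=\int\chi R'\,d\nu'+o(1).
\end{align*}
Finally, apply Lemma \ref{smooth} and (\ref{lin}) to $\theta'$, using (\ref{Kp}) and (\ref{bd}):
$$\int\chi\big(H_h'-b_0h^{-4}-b_1h^{-2}R'\big)d\nu'=\frac{c_0}{32}\int\chi R'^2d\nu'+O(hE)+o(1).$$
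By (\ref{psi}), $\int\chi R'^2d\nu'\leq\int|R^\flat|^2d\nu+C\eta E+o(1)$. Combining these relations with (\ref{E1}) and (\ref{split}), we obtain
$$\limsup_{i\to\infty}\mathcal Z_h(\theta_i)\leq\frac{c_0}{32}\Big(\int R^2d\nu-\beta\Big)+C(h+\gamma+C_h\eta)E.$$
Neither $\beta$ nor $C$ depends on $h,\gamma,\eta$. Choosing first $h$ and $\gamma$, and then $\eta$, sufficiently small contradicts (\ref{iso}). Hence $\inf r_i>0$, and Theorem \ref{T2} is proved. \hfill$\Box$

\end{document}
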